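\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Heat equations with inverse-square potentials]
{Sharp conditions for local asymptotics and unique continuation for heat equations with inverse-square potentials}
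\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rough time-dependent perturbations $h$ of heat equations with an inverse-square potential are studied. The Felli--Primo classification of asymptotic profiles is proved under a sharp Dini condition, with no regularity of $h$, for local solutions, and up to the final time. For complex perturbations of critical size, $|h|\le M|x|^{-2}$, strong unique continuation from a point is shown to hold if and only if $M$ does not exceed an explicit constant. For the heat operator in $\R^N$ this constant is $\frac14$ if $N=3$ and $\frac12\sqrt{(N-1)(N-3)}$ if $N\ge4$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The subject of this paper is the behavior at $(x,t)=(0,0)$ of solutions to
\begin{equation}\label{prob}
\PP u+h(x,t)u=0,\qquad \PP=\partial_t+\Delta+\frac{a(x/|x|)}{|x|^2},\qquad 0<t<T.
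\end{equation}
Here $x\in\R^N$, $N\ge3$, the function $a\in L^\infty({\mathbb S}^{N-1})$ is real, and $u,h$ may be complex valued. Let $\mu_1<\mu_2\le\cdots$ be the eigenvalues of $-\Delta_{{\mathbb S}^{N-1}}-a$, with real orthonormal eigenfunctions $\psi_k$. We set
$$
d=\frac{N-2}2,\qquad \nu_k=\sqrt{d^2+\mu_k},
$$
and assume throughout the positivity condition $\mu_1>-d^2$.

Felli and Primo \cite[Theorem 1.5]{FP} proved that every nontrivial solution in $\R^N\times(0,T)$ is asymptotic to a self-similar one, provided that $h$ is real,
\begin{equation}\label{old}
|h|\le C(1+|x|^{-2+\e}),
\end{equation}
$h,h_t\in L^r(0,T;L^{N/2})$ for some $r>1$, and $h_t\in L^\infty_{\rm loc}(0,T;L^{N/2})$. Their method, based on Poon's monotonicity formula \cite{Po}, was later applied to magnetic and fractional operators \cite{FP2,FPS}. We ask how large $h$ can be if solutions are to have a self-similar profile, and how large it can be if they are to vanish to finite order.

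Let $G(x,t)=t^{-N/2}e^{-|x|^2/4t}$. As in \cite{FP}, $\LL_t$ and $\HH_t$ are the completions of $C_c^\infty(\R^N)$ for
$$
\|u\|_{\LL_t}^2=\int_{\R^N}|u|^2G\,dx,\qquad \|u\|_{\HH_t}^2=\int_{\R^N}(t|\nabla u|^2+|u|^2)G\,dx .
$$
We write $\LL=\LL_1$, $\HH=\HH_1$, and $H_u(t)=\|u(\cdot,t)\|^2_{\LL_t}$. All perturbations $h$ below belong to $L^\infty(0,T;L^{N/2,\infty})+L^\infty$.

\begin{Definition}
A function $u$ on $\R^N\times(0,T)$ is of \emph{Gaussian class} if $\|u(\cdot,t)\|_{\HH_t}\in L^2_{\rm loc}(0,T)$. A \emph{global solution} is a distributional solution to \eqref{prob} of Gaussian class. A \emph{local solution} is a distributional solution in $B_R\times(0,T)$ belonging to $L^2(0,T;H^1(B_R))$.
\end{Definition}

The weak solutions of \cite{FP} are global solutions. A local solution belongs to $C([0,T];L^2_{\rm loc}(B_R))$, so it has a trace $u(\cdot,0)$.

By \cite[Proposition 1.4 and Remark 3.4]{FP}, the operator
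$$
L=-\Delta+\frac y2\cdot\nabla-\frac{a(y/|y|)}{|y|^2},
$$
self-adjoint in $\LL$ with form domain $\HH$, has the eigenvalues and orthonormal basis of eigenfunctions
\begin{equation}\label{spec}
\gamma_{m,k}=m+\frac{\nu_k-d}2,\qquad e_{m,k}(y)=c_{m,k}|y|^{\nu_k-d}\,\ell_m^{\nu_k}\Big(\frac{|y|^2}4\Big)\psi_k\Big(\frac y{|y|}\Big),
\end{equation}
where $m\ge0$, $k\ge1$, $c_{m,k}>0$, and $\ell^\nu_m$ are the Laguerre polynomials.

Our assumptions for the classification are
\begin{gather}
h=h_1+h_2,\qquad \esssup_{0<t<T}\|h_1(\cdot,t)\|_{L^{N/2,\infty}}\le\e_0,\qquad h_2\in L^\infty,\label{H}\\
\int_0\frac{\omega(r)}r\,dr<\infty,\qquad\text{where}\quad\omega(r)=\esssup_{0<t<r^2}\|h(\cdot,t)\|_{L^{N/2,\infty}(B_r)}.\label{D}
\end{gather}
The constant $\e_0>0$ depends only on $N$ and $a$. Both assumptions hold if
\begin{equation}\label{sub}
h\in L^\infty(0,T;L^q)+L^\infty\quad\text{for some }q\in(N/2,\infty),
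\end{equation}
by truncation of $h$ and H\"older's inequality. In particular they follow from \eqref{old} alone.

\begin{Theorem}\label{asym}
Assume \eqref{H} and \eqref{D}. Let $u$ be either a global solution with $u\not\equiv0$, or a local solution with $u(\cdot,0)\not\equiv0$. Then there exist an eigenvalue $\gamma$ of $L$ and a function
$$
\Phi(x,t)=t^\gamma\sum_{\gamma_{m,k}=\gamma}\beta_{m,k}\,e_{m,k}(x/\sqrt t),\qquad \Phi(\cdot,0)\not\equiv0,
$$
such that $u_\lambda(x,t)=\lambda^{-2\gamma}u(\lambda x,\lambda^2t)$ satisfies, as $\lambda\to0^+$,
\begin{equation}\label{conv}
u_\lambda\to\Phi\quad\text{in }C([0,1];L^2(B_r))\cap L^2(0,1;H^1(B_r))\quad\text{for every }r>0.
\end{equation}
If $u$ is global, then moreover, for all $\tau\in(0,1)$ and $\Lambda\in(0,\sqrt T)$,
\begin{gather}
\sup_{\tau\le t\le1}\|u_\lambda-\Phi\|_{\LL_t}^2+\int_\tau^1\|u_\lambda-\Phi\|^2_{\HH_t}\,dt\to0,\label{conv2}\\
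\beta_{m,k}=\Lambda^{-2\gamma}\langle u(\Lambda\,\cdot,\Lambda^2),e_{m,k}\rangle+2\int_0^\Lambda\lambda^{1-2\gamma}\langle (hu)(\lambda\,\cdot,\lambda^2),e_{m,k}\rangle\,d\lambda,\label{beta}
\end{gather}
where $\langle\cdot,\cdot\rangle$ is the scalar product of $\LL$.
\end{Theorem}

The limit of the Almgren type frequency is recovered in Remark \ref{freq}. The Dini condition cannot be replaced by any weaker bound on $\omega$.

\begin{Proposition}\label{dini}
Let $\omega_0$ be nondecreasing on $(0,1]$, with $\omega_0(0^+)=0$ and $\int_0^1\omega_0(r)\,dr/r=\infty$. There exist a real $h$ satisfying \eqref{H} and $\omega\le\omega_0$, and a local solution with $u(\cdot,0)\not\equiv0$, such that \eqref{conv} holds for no $\gamma\in\R$ and $\Phi\not\equiv0$.
\end{Proposition}

The next result removes from \cite[Theorem 1.6]{FP} the assumptions on the derivatives of the nonlinearity, on $u_t$, and on the moments of $u$. It also reaches the critical exponent.

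\begin{Corollary}\label{semi}
Let $|\varphi(x,t,\xi)|\le C(|\xi|+|\xi|^p)$, $p>1$, and let $u$ solve $\PP u+\varphi(x,t,u)=0$, either globally with $u\not\equiv0$ or locally with $u(\cdot,0)\not\equiv0$. Assume one of the following:
\begin{itemize}
\item[(a)] $u\in L^\infty(0,T;L^q)$ for some $q>N(p-1)/2$ (if $p<2^*-1$, one may take $q=p+1$);
\item[(b)] $p=2^*-1$ and $u\in C([0,T];L^{2^*})$, where $2^*=\frac{2N}{N-2}$.
\end{itemize}
Then the conclusions of Theorem \ref{asym} hold, with $hu$ replaced by $\varphi(x,t,u)$.
\end{Corollary}

We turn to perturbations as large as the singular potential itself,
\begin{equation}\label{crit}
|h(x,t)|\le M|x|^{-2}.
\end{equation}
For $0<M\le\nu_1^2$ consider the open intervals and the closed set
$$
I_k(M)=\Big(\sqrt{\nu_k^2-M},\sqrt{\nu_k^2+M}\Big),\qquad Z(M)=\R\setminus\bigcup_{k\ge1}\big(I_k(M)+2\Z\big),
$$
and define
\begin{equation}\label{Mstar}
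M_*(a)=\max\big\{M\in(0,\nu_1^2]:\ |I_1(M)|\le1\text{ and }Z(M)\neq\emptyset\big\}.
\end{equation}
Lemma \ref{l:M} shows that the maximum exists and that
\begin{equation}\label{M0}
M_*(0)=\tfrac14\quad\text{if }N=3,\qquad M_*(0)=\tfrac12\sqrt{(N-1)(N-3)}\quad\text{if }N\ge4 .
\end{equation}

\begin{Theorem}\label{thr}
For $M>0$ the following statements are equivalent.
\begin{itemize}
\item[(i)] $M\le M_*(a)$.
\item[(ii)] For all $T$ and all $h$ satisfying \eqref{crit}, every global solution $u\not\equiv0$ satisfies $H_u(t)\ge t^k$ for some $k$ and all small $t>0$.
\item[(iii)] For all $R,T$ and all $h$ satisfying \eqref{crit}, every local solution with
$$
\int_{B_r}|u(x,0)|^2dx=O(r^k)\quad\text{as }r\to0,\quad\text{for all }k,
$$
satisfies $u(\cdot,0)\equiv0$ in $B_R$.
\end{itemize}
If $a\equiv0$ and $M>N+1$, then {\rm(ii)} and {\rm(iii)} fail even for real $u$ and $h$.
\end{Theorem}

The equivalence concerns complex $h$, that is, the inequality $|\PP u|\le M|x|^{-2}|u|$ for complex $u$. We do not determine the exact threshold for real $h$. When $a\equiv0$, the theorem places it between $M_*(0)$ and $N+1$.

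For $a\equiv0$ and bounded potentials, local asymptotics were studied in \cite{AV1,Ch}, and property (iii), known as space-like strong unique continuation, was proved in \cite{AV2,Fe}. Unbounded potentials were treated by Carleman estimates in \cite{E,EV,KT}. The closest result to Theorem \ref{thr} is due to Jeong, Lee and Ryu \cite{JLR}. They obtain unique continuation from a space-time zero of infinite order when the whole potential has small norm in $L^\infty_tL^{N/2,\infty}_x$, which covers \eqref{crit} for small $a$ and an unspecified small $M$. No restriction on $M$ is needed for elliptic equations \cite{Pa}, or for parabolic solutions vanishing to infinite order along the whole segment $\{0\}\times(0,T)$ \cite{BGM,BGG}. Theorem \ref{thr} shows that these results do not extend to a zero at a single point of space-time.

The paper is organized as follows. Section \ref{s:2} collects energy estimates. Section \ref{s:3} contains the sharp bound on the weighted resolvent of $L$, on which both theorems rest. In section \ref{s:4} we combine it with the estimate of \cite{JLR}, and in section \ref{s:5} we prove the classification results. The two directions of Theorem \ref{thr} are proved in sections \ref{s:6} and \ref{s:7}.

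\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $\N=\{0,1,\dots\}$, $2_*=\frac{2N}{N+2}$, and $L^{p,q}$ are the Lorentz spaces.
\item[-] $\|\cdot\|$ is the norm of $\LL$, or of operators on $\LL$. The symbol $\langle\cdot,\cdot\rangle$ also denotes the duality between $\HH^\star$ and $\HH$.
\item[-] $L^2X$ stands for $L^2(\R;X)$. The constant $C$ may change from line to line.
\item[-] A global or local solution is \emph{flat} if $\int_0^{T/2}\!\int t^{-k}|u|^2G\,dx\,dt<\infty$ for all $k$.
\end{itemize}

\section{Hardy type inequalities and weighted energy estimates}\label{s:2}

Let $t=e^{-s}$ and $v(y,s)=U(\sqrt t\,y,t)$. Then $\|v(s)\|^2=H_U(t)$, and the equation $(\PP+h)U=F$ becomes
\begin{equation}\label{ss}
v_s+Lv=Vv+f,\qquad V=t\,h(\sqrt t\,y,t),\qquad f=-tF(\sqrt t\,y,t).
\end{equation}
The passage from $h$ to $V$ preserves \eqref{crit} and the $L^{N/2,\infty}$ norm.

Recall from \cite[Lemmas 2.5 and 2.7]{FP} that $|y|v\in\LL$ and $e^{-|y|^2/8}v\in H^1(\R^N)$ for $v\in\HH$. Let $Y=e^{|y|^2/8}L^{2^*,2}$, with dual $Y^\star=e^{|y|^2/8}L^{2_*,2}$. The Sobolev and H\"older inequalities in Lorentz spaces give
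\begin{equation}\label{lor}
\big\||y|^{-1}v\big\|\le C\|v\|_Y\le C\|v\|_\HH,\qquad \|Vv\|_{Y^\star}\le C\|V\|_{L^{N/2,\infty}}\|v\|_Y .
\end{equation}

\begin{Lemma}\label{l:hardy}
For all $v\in\HH$ and $\Lambda\ge0$,
$$
\langle Lv,v\rangle\ge\nu_1^2\big\||y|^{-1}v\big\|^2+\frac{2\Lambda-N}4\|v\|^2+\frac{1-\Lambda^2}{16}\big\||y|v\big\|^2 .
$$
\end{Lemma}
\begin{proof}
Let $w=e^{-|y|^2/8}v$ and $q(w)=\int\big(|\nabla w|^2-(a+\nu_1^2)|y|^{-2}|w|^2\big)dy$. An integration by parts gives
$$
\langle Lv,v\rangle=q(w)+\nu_1^2\big\||y|^{-1}v\big\|^2+\tfrac1{16}\big\||y|v\big\|^2-\tfrac N4\|v\|^2 .
$$
The claim therefore reads $q(w)\ge\frac\Lambda2\int|w|^2-\frac{\Lambda^2}{16}\int|y|^2|w|^2$. For $\Lambda=1$ it is \cite[Lemma 2.2]{FP}. Dilating $w$ gives all $\Lambda>0$, and $\Lambda=0$ follows in the limit.
\end{proof}

Since $q\ge0$, $\nu_1>0$, and $a$ is bounded, the form of $-\Delta-a|x|^{-2}$ is equivalent to the Dirichlet integral. Likewise $\langle(L+N)v,v\rangle$ is equivalent to $\|v\|_\HH^2$. We take $\e_0$ so small that both facts persist after adding a real potential of $L^{N/2,\infty}$ norm at most $\e_0$. If instead $|V|\le\nu_1^2|y|^{-2}$, testing \eqref{ss} with $v$ gives
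\begin{equation}\label{energy}
\frac d{ds}\|v\|^2\le\Big(\frac N2+1-\Lambda\Big)\|v\|^2+\frac{\Lambda^2-1}8\big\||y|v\big\|^2+\|f\|^2\quad\text{for all }\Lambda\ge0 .
\end{equation}

The next estimate, obtained by Aronson's method \cite{Ar}, reaches the time $t=0$.

\begin{Lemma}\label{l:ar}
Let $U$ be of Gaussian class, $(\PP+h)U=F$, $0<t_0<T$, and $E=e^{-|x|^2/4(t+t_0)}$. If \eqref{H} holds, then
$$
\|EU\|_{L^\infty(0,t_0;L^2)}+\|EU\|_{L^2(0,t_0;H^1)}\le C\Big(H_U(t_0)^{1/2}+\|EF\|_{L^2(0,t_0;L^2+L^{2_*,2})}\Big),
$$
with $C=C(N,a,t_0,\|h_2\|_\infty)$. If instead $|h|\le\nu_1^2|x|^{-2}$, then
$$
\|EU\|_{L^\infty(0,t_0;L^2)}\le C(N,t_0)\Big(H_U(t_0)^{1/2}+\|EF\|_{L^2(0,t_0;L^2)}\Big).
$$
\end{Lemma}
\begin{proof}
The function $g_n=\max\{\frac{|x|^2}{4(t+t_0)},\frac{|x|^2}{4t}-n\}$ satisfies $\partial_tg_n+|\nabla g_n|^2=0$ a.e. Since $U$ is of Gaussian class, we may test the equation with $e^{-2g_n}\overline U$. For $W=e^{-g_n}U$ we obtain
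$$
\frac12\frac d{dt}\int|W|^2=\int\Big(|\nabla W|^2-\Big(\frac a{|x|^2}+\Re h\Big)|W|^2\Big)+\Re\int e^{-g_n}F\,\overline W .
$$
Use the positivity properties above, apply Gronwall's lemma on $(t,t_0)$, and let $n\to\infty$.
\end{proof}

\begin{remark}\label{r:cut}
Let $u$ be a local solution and let $\chi\in C_c^\infty(B_R\times[0,T))$ equal $1$ on $B_\rho\times[0,t_1]$. Then $U=\chi u$ is of Gaussian class, and $F=(\PP+h)U$ belongs to $L^2$ and vanishes in $B_\rho\times(0,t_1)$. Hence \eqref{ss} holds for all $s\in\R$, $v$ vanishes near $s=-\infty$, and $e^{ks}f\in L^2\LL$ for every $k$.
\end{remark}

\section{Resolvent of Ornstein-Uhlenbeck type operators with inverse square potentials}\label{s:3}

\begin{Lemma}\label{l:M}
The set in \eqref{Mstar} is a nonempty interval $(0,M_*(a)]$, and $Z(M)$ has interior points for small $M$. Moreover \eqref{M0} holds.
\end{Lemma}
\begin{proof}
For $a\equiv0$ the values of $\nu_k$ are $d+l$, $l\in\N$. In general $\nu_k^2$ differs from its value at $a\equiv0$ by at most $\|a\|_\infty$. Modulo $2$, the $\nu_k$ therefore accumulate at no more than two points. As $I_k(M)$ lies within distance $M/\nu_1$ of $\nu_k$, the set $Z(M)$ contains an interval for small $M$. The sets $Z(M)$ are compact modulo $2$, decrease with $M$, and satisfy $Z(M)=\bigcap_{M'<M}Z(M')$. This proves the first claim.

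Let $a\equiv0$ and let $M$ be the number in \eqref{M0}. If $N=3$, then $M=\nu_1^2$ and $|I_1(M)|=1/\sqrt2$. If $N\ge4$, then $I_1(M)=(M-\frac12,M+\frac12)$. So no larger value is allowed, and it remains to check that $Z(M)\ne\emptyset$. The intervals around $d+l$, translated by $-l$, decrease with $l$, so only $l=0,1$ matter. Both have length at most $1$, and $\xi=\sqrt{d^2+M}$ satisfies
$$
\xi\le\sqrt{(d+1)^2-M}<\sqrt{(d+1)^2+M}\le\xi+1,
$$
because $M\le d$. Thus $\xi\in Z(M)$.
\end{proof}

For $z$ outside the spectrum of $L$, the operator
$$
K(z)=|y|^{-1}(L-z)^{-1}|y|^{-1}
$$
is bounded on $\LL$, since $(L-z)^{-1}$ maps $\HH^\star$ to $\HH$. The aim of this section is the following alternative.

\begin{Proposition}\label{p:res}
{\rm(a)} If $M\le M_*(a)$ and $2\Re z+d\in Z(M)$, then $\|K(z)\|\le1/M$.

{\rm(b)} If $M>M_*(a)$, there is a continuous curve $z(\theta)$, $\theta\ge0$, in the resolvent set of $L$, such that $\Re z(\theta)\to+\infty$ and $\|K(z(\theta))\|>1/M$ for all $\theta$.
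\end{Proposition}

The following identity, which is in the spirit of Clark's measures \cite{Cl}, reduces complex spectral parameters to real ones.

\begin{Lemma}\label{l:cot}
Let $\zeta\in\C\setminus\R$, and define $\beta\in(0,1)$ by $\cot\pi\beta=\Re\cot\pi\zeta$. Let $p_j>0$, $j\in\Z$, be proportional to $|\beta+j-\zeta|^{-2}$, with $\sum_jp_j=1$. Then
$$
\Re\frac1{n-\zeta}=\sum_{j\in\Z}\frac{p_j}{n-\beta-j}\quad\text{for all }n\in\Z .
$$
If $\Re\zeta\notin\Z$, then $\beta$ lies between $\frac12$ and the fractional part of $\Re\zeta$. Moreover $\beta\to\frac12$ as $\Im\zeta\to\infty$, uniformly in $\Re\zeta$.
\end{Lemma}
\begin{proof}
The partial fraction expansion of the cotangent gives
$$
\sum_j\frac1{(\beta+j-\zeta)(n-\beta-j)}=\frac{A}{n-\zeta},\qquad
A=\pi\cot\pi(\beta-\zeta)-\pi\cot\pi\beta=\frac{\pi(1+\cot^2\pi\beta)}{\cot\pi\zeta-\cot\pi\beta}.
$$
By the choice of $\beta$, the number $A$ is purely imaginary. Also $\Im A=\Im\zeta\sum_j|\beta+j-\zeta|^{-2}$. Taking imaginary parts proves the identity. The other claims follow from
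$\Re\cot\pi(x+i\sigma)=\sin2\pi x/(\cosh2\pi\sigma-\cos2\pi x)$.
\end{proof}

For $\nu>0$, let $L_\nu$ and $K_\nu(z)$ be the restrictions to radial functions of the operators $L$ and $K(z)$ associated to the constant $a\equiv d^2-\nu^2$. The eigenvalues of $L_\nu$ are $m+\frac{\nu-d}2$, with eigenfunctions $\phi_m^\nu=r^{\nu-d}\ell_m^\nu(r^2/4)$. Expansion in the $\psi_k$ gives $K(z)\cong\bigoplus_kK_{\nu_k}(z)$.

Let $\alpha,\nu>0$, $c=\nu^2-\alpha^2$, and suppose that $z$ is not an eigenvalue of $L_\alpha$. Since $L_\nu=L_\alpha+cr^{-2}$,
\begin{align}
(1+cK_\alpha(z))^{-1}&=1-cK_\nu(z)&&\text{if $z$ is not an eigenvalue of $L_\nu$},\label{bs1}\\
(1+cK_\alpha(z))\,r^{-1}\phi_m^\nu&=0&&\text{if }z=m+\tfrac{\nu-d}2.\label{bs2}
\end{align}

\begin{Lemma}\label{l:rad}
Let $0<M<\nu^2$ and $I=\big[\sqrt{\nu^2-M},\sqrt{\nu^2+M}\big]$.
\begin{itemize}
\item[(a)] If $|I|<1$ and $2\Re z+d\notin I+2\Z$, then $\|K_\nu(z)\|\le1/M$.
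\item[(b)] If $|I|>1$, there is $\sigma>0$ such that $\|K_\nu(\tau+i\sigma)\|>1/M$ for all large $\tau$.
\item[(c)] $\|K_\nu(z)\|\ge\nu^{-2}$ for all $z\notin\R$.
\end{itemize}
\end{Lemma}
\begin{proof}
Write $I=[\alpha,\alpha+2\delta]$, $\zeta=z-\frac{\alpha-d}2$, and $S(\zeta)=K_\alpha(z)$. In cases (a) and (b), \eqref{bs1} gives $K_\nu=S(1+MS)^{-1}$. Expanding $\|(1+MS)g\|^2-\|MSg\|^2$, we find that
\begin{equation}\label{cay}
\|K_\nu(z)\|\le1/M\quad\Longleftrightarrow\quad\|g\|^2+2M\Re\langle S(\zeta)g,g\rangle\ge0\quad\text{for all }g .
\end{equation}
By the spectral theorem, $\langle S(\zeta)g,g\rangle=\sum_{n\ge0}w_n/(n-\zeta)$ with $w_n\ge0$ and $\sum w_n/(1+n)<\infty$. For $\zeta\notin\R$, Lemma \ref{l:cot} yields
\begin{equation}\label{convex}
\Re\langle S(\zeta)g,g\rangle=\sum_jp_j\langle S(\beta+j)g,g\rangle .
\end{equation}
The sums can be interchanged because $\sum_jp_j/|n-\beta-j|\le C_\zeta/(1+n)$.

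(a) Here $\delta<\frac12$ and $\Re\zeta\in(\delta,1)+\Z$. For real $x\in(\delta,1)+\Z$, the operator $S(x)$ is self-adjoint, and $1+cS(x)$ is invertible for all $c\in[0,2M]$ by \eqref{bs1}. Hence $1+2MS(x)\ge0$, which settles the case of real $\zeta$. Otherwise $\beta\in(\delta,1)$ by Lemma \ref{l:cot}, and we conclude by \eqref{convex} and \eqref{cay}.

(b) Here $\delta>\frac12$. Fix $\beta_1\in(\frac12,\min\{\delta,\frac34\})$, and $\sigma$ so large that $\beta\in[\frac14,\beta_1]$ whenever $\Im\zeta=\sigma$. By \eqref{bs1} there is $c_0>0$ such that $1+cS(x)$ is invertible for all $|c|\le c_0$ and $x\in[\frac14,\frac34]+\Z$. Hence $\|S(\beta+j)\|\le1/c_0$.

Put $\kappa=\alpha+2\beta$ and $c=\kappa^2-\alpha^2$, so that $0<c\le c_1:=(\alpha+2\beta_1)^2-\alpha^2<2M$. For $j\ge0$ let $g_j$ be the normalization of $r^{-1}\phi_j^\kappa$. By \eqref{bs2}, $S(\beta+j)g_j=-g_j/c$. From $\ell_n^\kappa=\sum_{i\le n}\ell_i^{\kappa-1}$ and the orthogonality of the $\ell_i^{\kappa-1}$, we get for $m\le n$
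$$
\int_0^\infty\ell_m^\kappa\ell_n^\kappa\,\rho^{\kappa-1}e^{-\rho}d\rho=\sum_{i\le m}\frac{\Gamma(i+\kappa)}{i!}=\frac{\Gamma(m+\kappa+1)}{\kappa\,m!}.
$$
Thus $\langle g_j,g_{j+1}\rangle=\big(\frac{j+1}{j+1+\kappa}\big)^{1/2}$, and $\|g_{j+1}-g_j\|\to0$ uniformly in $\beta$. Let $J=\lfloor\Re\zeta\rfloor$. Since $p_j\le C(1+|j-J|)^{-2}$, identity \eqref{convex} gives, as $J\to\infty$,
$$
1+2M\Re\langle S(\zeta)g_J,g_J\rangle\le1-\frac{2M}{c_1}+o(1)<0 .
$$
The claim follows from \eqref{cay}.

(c) We have $\|r^{-1}v\|\le\|K_\nu(z)\|\,\|r(L_\nu-z)v\|$ for $v\in C_c^\infty(0,\infty)$. Take $v=r^{-d}g(\log r+n)$ with $g\in C_c^\infty(\R)$ and let $n\to\infty$. This gives $\|g\|_{L^2(\R)}\le\|K_\nu(z)\|\,\|\nu^2g-g''\|_{L^2(\R)}$. Dilating $g$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:res}]
(a) For $M'<M$, the closure of $I_k(M')$ is contained in $I_k(M)$ and has length less than $|I_1(M)|\le1$. Apply Lemma \ref{l:rad}(a) to every $\nu_k$ and let $M'\to M$.

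(b) If $M>\nu_1^2$, use Lemma \ref{l:rad}(c). Otherwise we may decrease $M$ so that $M_*(a)<M<\nu_1^2$. If $|I_1(M)|>1$, use Lemma \ref{l:rad}(b).

In the remaining case $Z(M)=\emptyset$, and by compactness finitely many of the sets $I_k(M)+2\Z$ cover $\R$. Every large $\tau$ is then of the form $m+\frac{\nu-d}2$ with $m\in\N$ and $\nu\in I_k(M)$ for some $k$. If $\tau$ is not an eigenvalue of $L$, then \eqref{bs2} gives $\|K(\tau)\|\ge|\nu^2-\nu_k^2|^{-1}>1/M$. The eigenvalues are poles of $K$. So we can follow the real axis and avoid them along small semicircles.
\end{proof}

\section{A Carleman estimate for rough perturbations}\label{s:4}

Let $L^0$ be the operator $L$ for $a\equiv0$, and let
$$
\RR_0=(\partial_s+L^0-\tau)^{-1},\qquad\RR=(\partial_s+L-\tau)^{-1}.
$$
For real $\tau$ outside the respective spectra, these are bounded from $L^2\HH^\star$ to $L^2\HH$, by Fourier transform in $s$. We use \cite[Theorem 1.1]{JLR} with space exponents $2_*$ and $2^*$, and with the time exponents and second Lorentz indices equal to $2$. In the variables $(y,s)$, after extension by density, it states that
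\begin{equation}\label{jlr}
\|\RR_0f\|_{L^2Y}\le C(N,c)\|f\|_{L^2Y^\star}\quad\text{if }\operatorname{dist}(2\tau,\N)\ge c>0 .
\end{equation}
We transfer it to $L$ through an iterated resolvent identity, as is done for dispersive estimates in \cite{BM}.

\begin{Lemma}\label{l:carl}
There exist $\e_0,\tau_1,C>0$, depending only on $N$ and $a$, with the following property. Let $V=V_1+V_2$ with $\|V_1\|_{L^\infty(\R;L^{N/2,\infty})}\le\e_0$ and $\|V_2\|_\infty\le\e_0$. If $\tau\in\tau_1+\N$ and $e^{\tau s}v\in L^2\HH$, then
$$
\|e^{\tau s}v\|_{L^2\LL}\le C\|e^{\tau s}(v_s+Lv-Vv)\|_{L^2\LL}.
$$
\end{Lemma}
\begin{proof}
By Lemma \ref{l:M} we can choose $M\le M_*(a)$ and $\tau_1>0$ with $2\tau_1+d\in Z(M)$ and $2\tau_1\notin\Z$. All constants below are independent of $\tau\in\tau_1+\N$.

Apply \eqref{jlr} with $\RR_0f=g(\e s)e^{i\sigma s}v(y)$, $g\in C_c^\infty(\R)$, and let $\e\to0$. This bounds $(L^0-z)^{-1}:Y^\star\to Y$ for $z$ in a disc of fixed radius about $\tau$. Cauchy's formula then bounds $(L^0-\tau)^{-2}:Y^\star\to Y$. By self-adjointness, $\|v\|_Y\le C\|(L^0-\tau)v\|$.

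By Plancherel's theorem, $\RR_0$ and $(L^0-\tau)\RR_0$ are bounded on $L^2\LL$. So $\RR_0$ maps $L^2\LL$ to $X:=L^2Y\cap L^2\LL$, and the same holds for its adjoint. Together with \eqref{jlr}, this bounds $\RR_0:X^\star\to X$.

With $A=a|y|^{-2}$ we have
$$
\RR=\RR_0+\RR_0A\RR_0+\RR_0A\RR A\RR_0 .
$$
By \eqref{lor}, multiplication by $|y|^{-1}$ maps $X$ to $L^2\LL$ and $L^2\LL$ to $X^\star$. By Proposition \ref{p:res}(a) and Plancherel's theorem, $|y|^{-1}\RR|y|^{-1}$ has norm at most $1/M$ on $L^2\LL$. Hence $\RR:X^\star\to X$ is bounded. Finally $\|V\|_{X\to X^\star}\le C\e_0$, so the term $Vv$ can be absorbed.
\end{proof}

From now on $\e_0$ is fixed so that this lemma and section \ref{s:2} apply both to $a$ and to the coefficient $0$. Unique continuation follows in the manner of \cite{E,EV}.

\begin{Lemma}\label{l:flat}
Assume \eqref{H}. A flat global solution vanishes identically. A flat local solution satisfies $u(\cdot,0)\equiv0$ in $B_R$.
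\end{Lemma}
\begin{proof}
Fix $t_0\in(0,1)$ with $t_0\|h_2\|_\infty\le\e_0$, and let $0<t_1<\min\{t_0,T\}$. Let $U=\chi u$, where $\chi$ is supported in $t<\min\{t_0,T\}$. In the local case $\chi$ is as in Remark \ref{r:cut}. In the global case $\chi=\chi(t)$ equals $1$ for $t\le t_1$. By flatness and the energy inequality for \eqref{ss}, $e^{\tau s}v\in L^2\HH$ for all $\tau$. Lemma \ref{l:carl} gives, with $\kappa=2\tau-1+N/2$,
\begin{equation}\label{carl2}
\iint t^{-\kappa}e^{-|x|^2/4t}|U|^2\le C\iint t^{-\kappa}e^{-|x|^2/4t}|F|^2 .
\end{equation}

In the global case the right hand side is $O(t_1^{-\kappa})$, so $u=0$ for $t<t_1$. The translates $u(x,t+t')$, $t'>0$, are again global solutions, and $t_0$ does not change. Iterating, we get $u\equiv0$.

In the local case let $t_\kappa=\rho^2/4\kappa$. For large $\kappa$ the weight is at most $t_\kappa^{-\kappa}e^{-\kappa}$ on the support of $F$, and at least $t_\kappa^{-\kappa}e^{-\kappa/2}$ on $B_{\rho/2}\times(t_\kappa/2,t_\kappa)$. The integral of $|u|^2$ over this last set is therefore $O(e^{-\kappa/2})$. Summing over $\kappa$, we get $t^{-k}u\in L^2(B_{\rho/2}\times(0,T))$ for all $k$. Thus $u(\cdot,0)=0$ in $B_{\rho/2}$, and $u(x_0+\cdot,\cdot)$ is flat for every $x_0\in B_{\rho/2}$.

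Near a point $x_0\neq0$, the potential $a|x|^{-2}$ can be included in $h_2$. The same argument then applies at $x_0$ with any $\rho<\min\{|x_0|,R-|x_0|\}$. The conclusion follows from the connectedness of $B_R\setminus\{0\}$.
\end{proof}

\section{The blow-up analysis}\label{s:5}

We treat \eqref{ss} as a perturbed differential equation in $\LL$, following the point of view of \cite{AN,Ch}. Let $u$ be a local solution which is not flat, and assume that $\omega(0^+)=0$. With $v$ as in Remark \ref{r:cut}, define
$$
\gamma=\sup\{\tau\in\R:\ e^{\tau s}v\in L^2\HH\}.
$$
This number is finite, because $U\in L^2(0,T;H^1)$ and $u$ is not flat. It does not depend on $\chi$. We take $\chi$ supported in $B_{r_0}\times[0,r_0^2)$, where $r_0<1$ is small depending on $\gamma$, and replace $h$ by $0$ outside this cylinder. Then $v=0$ for $s\le0$, and $\|V(s)\|_{\HH\to\HH^\star}\le C\omega(r_0)$.

Let $\Pi$ be the orthogonal projection onto $\ker(L-\gamma)$, which may a priori be trivial, and set
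$$
\delta_n=\Big(\int_n^{n+1}\|V(s)\Pi\|^2_{\LL\to\HH^\star}\,ds\Big)^{1/2}.
$$

\begin{Lemma}\label{l:ode}
The number $\gamma$ is an eigenvalue of $L$. If $\sum\delta_n<\infty$, there is $\phi\in\ker(L-\gamma)\setminus\{0\}$ such that
$$
\sup_{n\le s\le n+1}\|e^{\gamma s}v-\phi\|+\|e^{\gamma s}v-\phi\|_{L^2(n,n+1;\HH)}\to0\quad\text{as }n\to\infty .
$$
\end{Lemma}
\begin{proof}
We prove the second statement allowing $\Pi=0$. In that case all $\delta_n$ vanish and the conclusion is impossible, so the first statement follows.

Choose $\eta>0$ such that all eigenvalues other than $\gamma$ are at distance at least $2\eta$ from $\gamma$. Write $e^{\gamma s}v=p+w$ with $p=\Pi(e^{\gamma s}v)$. Let $A=L-\gamma$ and $J=\operatorname{sgn}A$, which is bounded on $\HH$. Then
$$
\frac12\frac d{ds}\langle w,Jw\rangle+\langle|A|w,w\rangle=\Re\langle V(p+w)+e^{\gamma s}f,Jw\rangle .
$$
The term $\langle|A|w,w\rangle$ dominates both $2\eta\|w\|^2$ and a positive multiple of $\|w\|_\HH^2$. Multiply by $m^2$, where $m=e^{-\eta|s-n|}$, and integrate over $\R$. All integrals converge by the definition of $\gamma$. For small $r_0$ the term $Vw$ is absorbed, and we obtain
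$$
\|mw\|_{L^2\HH}\le C\|m(Vp+e^{\gamma s}f)\|_{L^2\HH^\star}.
$$
Set $p_n=\max_{[n,n+1]}\|p\|$, $w_n=\|w\|_{L^2(n,n+1;\HH)}$, and $o_n=\int_n^{n+1}\|p_s\|\,ds$. The last estimate gives
\begin{equation}\label{wn}
w_n\le C\sum_{j\ge0}e^{-\eta|j-n|}\delta_jp_j+Ce^{-\eta n}.
\end{equation}
Since $\Pi$ commutes with complex conjugation, $\|\Pi V\|_{\HH\to\LL}=\|V\Pi\|_{\LL\to\HH^\star}$. Projecting the equation therefore gives
\begin{equation}\label{on}
o_n\le C\delta_n(p_n+w_n)+Ce^{-\eta n}.
\end{equation}

For every $\theta>0$ we have $e^{(\gamma-\theta)s}v\in L^2\HH\cap H^1(\R;\HH^\star)\subset L^\infty(\R;\LL)$. So the numbers
$$
E_n=e^{-\eta n}+\sup_{j\ge0}e^{-\eta|j-n|}p_j
$$
are finite. They satisfy $E_i\le e^{\eta|i-n|}E_n$. By \eqref{wn} and \eqref{on}, $w_n\le CE_n$ and $o_n\le C\delta_nE_n+Ce^{-\eta n}$. For $j,n\ge n_0$, summing $o_i$ over the indices between $j$ and $n$ gives
$$
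e^{-\eta|j-n|}p_j\le p_n+CE_n\sum_{i\ge n_0}\delta_i+Ce^{-\eta n}.
$$
Fix $n_0$ so that the coefficient of $E_n$ is at most $\frac12$. The indices $j<n_0$ contribute $O(e^{-\eta n})$ to $E_n$. Hence, for $n\ge n_0$,
\begin{equation}\label{En}
E_n\le2p_n+Ce^{-\eta n},\qquad o_n\le C\delta_np_n+Ce^{-\eta n}.
\end{equation}

Since $p_n\le\|p(n)\|+o_n$, the discrete Gronwall lemma shows that $p$ is bounded. Then $\sum o_n<\infty$, so $p(s)$ has a limit $\phi$. By \eqref{wn}, $w_n\to0$. As $w_s$ is bounded in $L^2(n,n+1;\HH^\star)$, also $\|w(s)\|\to0$.

Suppose that $\phi=0$. For large $n$, \eqref{En} gives
$$
\sup_{j\ge n}p_j\le\sum_{i\ge n}o_i\le\frac12\sup_{j\ge n}p_j+Ce^{-\eta n}.
$$
Thus $p_n$, $E_n$, and $w_n$ are $O(e^{-\eta n})$. Then $e^{(\gamma+\eta/2)s}v\in L^2\HH$, which contradicts the definition of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
If $u$ is global, Lemma \ref{l:ar} shows that it is a local solution in every $B_R\times(0,T/2)$. It also shows that the self-similar transform of $(1-\chi)u$ is $O(e^{-kn})$ in $L^\infty(n,n+1;\LL)\cap L^2(n,n+1;\HH)$ for every $k$. In both cases of the theorem, Lemma \ref{l:flat} thus implies that we have a local solution which is not flat.

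The eigenfunctions \eqref{spec} grow polynomially at infinity. Hence \eqref{lor} gives
\begin{equation}\label{tail}
\|V(s)\Pi\|_{\LL\to\HH^\star}\le C\|V(s)\|_{L^{N/2,\infty}(B_r)}+Ce^{-r^2/10}\quad\text{for }r\ge1 .
\end{equation}
For $r=e^{s/4}$ the first term is at most $C\omega(e^{-s/4})$. So \eqref{D} implies $\sum\delta_n<\infty$, and Lemma \ref{l:ode} provides $\phi=\sum\beta_{m,k}e_{m,k}\neq0$. For global $u$ this proves \eqref{conv2}. Formula \eqref{beta} follows by integrating
$$
\frac d{ds}\langle e^{\gamma s}v,e_{m,k}\rangle=e^{\gamma s}\langle Vv,e_{m,k}\rangle
$$
from $s=-2\log\Lambda$ to $\infty$, with $v,V$ taken here without cutoff.

By \eqref{spec}, $t^\gamma e_{m,k}(x/\sqrt t)$ equals $|x|^{\nu_k-d}\psi_k$ times a polynomial in $(|x|^2,t)$. Its value at $t=0$ is a nonzero multiple of $|x|^{2\gamma}\psi_k$. Each $k$ occurs at most once in $\Phi$, so $\Phi(\cdot,0)\not\equiv0$.

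To prove \eqref{conv}, let $U_\lambda$, $h_\lambda$, $F_\lambda$ be $\lambda^{-2\gamma}U$, $\lambda^2h$, $\lambda^{2-2\gamma}F$ evaluated at $(\lambda x,\lambda^2t)$. Since $\PP\Phi=0$,
$$
(\PP+h_\lambda)(U_\lambda-\Phi)=F_\lambda-h_\lambda\Phi .
$$
We apply Lemma \ref{l:ar} with $t_0=1$. The term $H_{U_\lambda-\Phi}(1)$ tends to $0$ by Lemma \ref{l:ode}. Next, $EF_\lambda\to0$ in $L^2(0,1;L^2)$, because $F_\lambda$ vanishes for $|x|<\rho/\lambda$. Finally $E\Phi\in L^2(0,1;L^{2^*,2})$, and for $r\ge1$
$$
\|h_\lambda E\Phi\|_{L^2(0,1;L^{2_*,2})}\le C\omega(\lambda r)+C\|1_{\{|x|>r\}}E\Phi\|_{L^2(0,1;L^{2^*,2})}.
$$
Letting $\lambda\to0$ and then $r\to\infty$ completes the proof.
\end{proof}

\begin{remark}\label{freq}
For a nontrivial global solution, the frequency of \cite{FP} is ${\mathcal N}(t)=\langle(L-V)v,v\rangle/\|v\|^2$. Under \eqref{sub} it tends to $\gamma$ as $t\to0^+$. Indeed, let $\HH^\theta$ be the domain of $(L+N)^{\theta/2}$, where $\theta=N/2q<1$. By interpolation and H\"older's inequality, $\|V\|_{\HH^\theta\to\HH^{-\theta}}\le Ct^{1-\theta}$. Duhamel's formula on unit intervals, with kernel $O(|s-s'|^{-\theta})$, and the singular Gronwall lemma show that $e^{\gamma s}v$ is bounded in $\HH^\theta$. A second application, with kernel $O(|s-s'|^{-(1+\theta)/2})$, gives $e^{\gamma s}v\to\phi$ in $\HH$.
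\end{remark}

\begin{proof}[Proof of Corollary \ref{semi}]
Put $h=\varphi(x,t,u)/u$ where $u\neq0$, and $h=0$ elsewhere. Then $|h|\le C(1+|u|^{p-1})$. In case (a), \eqref{sub} holds.

In case (b), the functions $|u(\cdot,t)|^{2^*}$ are uniformly integrable, so \eqref{H} holds and $\omega(0^+)=0$. The only other use of \eqref{D} above was to get $\sum\delta_n<\infty$. By Lemma \ref{l:ode}, $\gamma\ge\gamma_{0,1}>-d/2$. Take $r=\sqrt{\e s}$ in \eqref{tail}. For large $s$,
$$
\|V\|_{L^{N/2}(B_r)}\le Cse^{-s}+Cb(s)^{2/d},\qquad b(s)=\|u(\cdot,t)\|_{L^{2^*}(B_{r\sqrt t})}\le Ce^{(\frac\e8-\frac d2)s}\|v(s)\|_\HH .
$$
The function $b$ is bounded, and for small $\e$ its norm in $L^2(n,n+1)$ decays exponentially. Hence $\delta_n$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dini}]
Take $0\le g\in C_c^\infty(\frac14,\frac12)$, $g\not\equiv0$, and a small $c>0$. Define
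$$
m(\rho)=c\int\omega_0(\sqrt{\sigma\rho})g(\sigma)\,d\sigma,\qquad b(\rho)=\exp\Big(-\int_\rho^1m(\sigma)\frac{d\sigma}\sigma\Big).
$$
Then $m$ is smooth and $m+\rho|m'|\le Cc\,\omega_0(\sqrt{\rho/2})$. In $B_{1/2}\times(0,\frac14)$ the function $u=|x|^{\nu_1-d}\psi_1(x/|x|)\,b(|x|^2+t)$ solves \eqref{prob} with
$$
h=-\big((5+4\nu_1)b'+4|x|^2b''\big)/b .
$$
In $B_r\times(0,r^2)$ we have $|h|\le Cc\,\omega_0(r)|x|^{-2}$, which gives the required bounds on $h$. As $\rho\to0$, $b(\rho)\to0$ while $\rho^{-\theta}b(\rho)\to\infty$ for every $\theta>0$. So $u_\lambda$ tends to $0$ if $\gamma\le\gamma_{0,1}$, and is unbounded otherwise.
\end{proof}

\section{Unique continuation up to the threshold}\label{s:6}

In this section \eqref{crit} holds with $M\le M_*(a)$. We fix $\tau_0\ge1$ with $2\tau_0+d\in Z(M)$, and let $\tau$ range over $\tau_0+\N$. Let ${\mathcal D}$ be the space of functions $U$ of Gaussian class which vanish for $t$ outside a compact subset of $(0,T)$ and satisfy $|x|\PP U\in L^2(G\,dx\,dt)$. By \eqref{ss}, Plancherel's theorem, and Proposition \ref{p:res}(a),
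\begin{equation}\label{carl}
\QQ_\tau(U):=\iint t^{-2\tau}\Big(|x|^2|\PP U|^2-\frac{M^2}{|x|^2}|U|^2\Big)G\,dx\,dt\ge0\quad\text{for all }U\in{\mathcal D}.
\end{equation}
When $M=M_*(a)$, nothing is left in this Carleman estimate after the potential has been absorbed. We compensate for this by comparing two consecutive values of $\tau$.

Call $\phi$ a \emph{test function} if $\phi=g(|x|,t)\psi_k(x/|x|)$ with $g\in C_c^\infty((0,\infty)\times(0,T))$. The operator
$$
\PP_\tau\phi:=t^{-2\tau}G\,\PP(t^{2\tau}G^{-1}\phi)=\PP_0\phi+\frac{2\tau}t\phi
$$
preserves this class. Set $J_\tau(\phi)^2=\iint t^{2\tau}G^{-1}|x|^2|\PP_\tau\phi|^2$.

\begin{Lemma}\label{l:dual}
Let $U\in{\mathcal D}$, let $\phi$ be a test function, and let $\tilde\phi=\frac t2\PP_\tau\phi$. Then
$$
M^2\Big|\iint\frac{U\overline\phi}{|x|^2}\Big|\le\big(\QQ_\tau(U)+\QQ_{\tau+1}(U)\big)^{1/2}\big(J_\tau(\phi)+J_\tau(\tilde\phi)+J_{\tau+1}(\tilde\phi)\big).
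$$
\end{Lemma}
\begin{proof}
The value of the Hermitian form $\QQ_\tau$ on the pair $(U,t^{2\tau}G^{-1}\phi)$ is
$$
b_\tau(\phi)=\iint\big(|x|^2\PP U\,\overline{\PP_\tau\phi}-M^2|x|^{-2}U\overline\phi\big).
$$
By \eqref{carl} and the Cauchy--Schwarz inequality, $|b_\tau(\phi)|\le\QQ_\tau(U)^{1/2}J_\tau(\phi)$. It remains to observe that
$M^2\iint|x|^{-2}U\overline\phi=b_{\tau+1}(\tilde\phi)-b_\tau(\tilde\phi)-b_\tau(\phi)$.
\end{proof}

We also need the backward uniqueness theorem of Escauriaza, Seregin and \v Sver\'ak \cite[Theorem 5.1]{ESS}. It is stated there for vector valued functions in a half-space, and it implies the following.
\begin{itemize}
\item[(BU)] If $|u_t+\Delta u|\le C|u|$ and $|u|\le Ce^{C|x|^2}$ in $\{|x|>r\}\times(0,T')$, and $u(x,0)=0$ for $|x|>r$, then $u\equiv0$ in that region.
\end{itemize}
The next lemma passes from a zero of the trace to a space-time zero. For bounded potentials this step is due to \cite{AV2,Fe}.

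\begin{Lemma}\label{l:trace}
A local solution with $\int_{B_r}|u(x,0)|^2dx=O(r^k)$ for all $k$ is flat.
\end{Lemma}
\begin{proof}
Suppose that $u$ is not flat. Let $U$ be as in Remark \ref{r:cut} and $H=H_U$. By \eqref{energy} with $\Lambda=1$, $H(t)\le CH(t')+O(t^k)$ for $t'/2\le t\le t'$ and every $k$. Hence $2^{jk}H(2^{-j})$ is unbounded for some $k$. Choosing indices $j$ at which this sequence exceeds all its previous values, we find $\lambda_n\to0$ with
$$
H(\lambda_n^2)\ge\lambda_n^{2k},\qquad H(2\lambda_n^2)\le2^kH(\lambda_n^2).
$$

The functions $U_n=H(\lambda_n^2)^{-1/2}U(\lambda_nx,\lambda_n^2t)$ solve $(\PP+h_n)U_n=F_n$ for $0<t\le2$. Here $h_n$ satisfies \eqref{crit}, $F_n=0$ for $|x|<\rho/\lambda_n$, and $EF_n\to0$ in $L^2$, where $E=e^{-|x|^2/4(t+2)}$. By Lemma \ref{l:ar}, $EU_n$ is bounded in $L^\infty(0,2;L^2)$. By assumption, $U_n(\cdot,0)\to0$ in $L^2_{\rm loc}$.

By interior parabolic estimates, a subsequence converges locally uniformly in $(\R^N\setminus\{0\})\times[0,2)$, and its limit satisfies the hypotheses of (BU) for all $r>0$ and $T'<2$. The limit is therefore $0$. For $1\le t\le\frac32$ we have $G\le E^2e^{-|x|^2/42}$. It follows that $H_{U_n}(3/2)$ is bounded and that
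$$
\sup_{1\le t\le3/2}\int|x|^2|U_n|^2G\,dx\to0 .
$$
Integrating \eqref{energy} from $t=\frac32$ to $t=1$, we get $1=H_{U_n}(1)\le C(2/3)^\Lambda+o(1)$, with $C$ independent of $\Lambda$. This is false for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr}, {\rm(i)}$\Rightarrow${\rm(ii)}]
Suppose that $\liminf_{t\to0}t^{-k}H_u(t)=0$ for all $k$. We must show that $u\equiv0$. Fix $t_1<T$. Let $\theta(t)\in[0,1]$ equal $1$ on $[\e,t_1]$ and vanish for $t\le\e/2$ and near $T$. We take $|\theta'|\le4/\e$ on $(0,\e)$, and $\theta$ independent of $\e$ on $(t_1,T)$. Then $\theta u\in{\mathcal D}$ and
\begin{equation}\label{point}
|x|^2|\PP(\theta u)|^2-M^2|x|^{-2}|\theta u|^2\le\big(|\theta'|^2|x|^2+2M|\theta'|\big)|u|^2 .
\end{equation}
By \eqref{energy} with $\Lambda=0$, the region $t<\e$ contributes at most $C_\tau\e^{-2\tau}H_u(\e)$ to $\QQ_\tau(\theta u)$. For each $\tau$ we can thus choose arbitrarily small $\e$ with
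$$
\QQ_\tau(\theta u)+\QQ_{\tau+1}(\theta u)\le Ct_1^{-2\tau},
$$
where $C$ is independent of $\tau$. If $\phi$ is a test function supported in $t\le t_2<t_1$, Lemma \ref{l:dual} gives $|\iint|x|^{-2}u\overline\phi|\le C\tau^2(t_2/t_1)^\tau$, which tends to $0$. Since the $\psi_k$ form a basis, $u=0$ for $t<t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr}, {\rm(i)}$\Rightarrow${\rm(iii)}]
By Lemma \ref{l:trace}, $u$ is flat. Let $U$ be as in Remark \ref{r:cut}. Let $\theta(t)\in[0,1]$ vanish for $t\le\e/2$ and equal $1$ for $t\ge\e$, with $|\theta'|\le4/\e$.

In $B_\rho\times(0,t_1)$ the integrand of $\QQ_\tau(\theta U)$ is estimated by \eqref{point}. Elsewhere it is at most $Ct^{-2\tau}G\,(|\theta'U|^2+|F|^2+|x|^{-2}|U|^2)$, and there $t^{-2\tau}G\le(C\tau)^{2\tau}$. By flatness, the integrals containing $\theta'$ tend to $0$ with $\e$. Hence there is $C_1\ge1$, independent of $\tau$, such that
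$$
\limsup_{\e\to0}\big(\QQ_\tau(\theta U)+\QQ_{\tau+1}(\theta U)\big)\le(C_1\tau)^{2\tau}.
$$
Let $t_*=(eC_1\tau)^{-1}$, and fix $\rho'\in(0,\rho)$ with $eC_1\rho'^2\le2$. Take
$$
\phi=t_*^{-1}g_1(t/t_*)\,g_2(|x|)\,\psi_k(x/|x|),\qquad g_1\in C_c^\infty(\tfrac12,1),\quad\int g_1=1,\quad g_2\in C_c^\infty(0,\rho'),
$$
with $g_1,g_2$ real. On the support of $\phi$,
$$
t^{2\tau}G^{-1}\le t_*^{2\tau}e^{\rho'^2/2t_*}\le(C_1\tau)^{-2\tau}e^{-\tau}.
$$
All other factors in $J_\tau(\phi)$, $J_\tau(\tilde\phi)$, and $J_{\tau+1}(\tilde\phi)$ grow at most polynomially in $\tau$. Letting $\e\to0$ and then $\tau\to\infty$ in Lemma \ref{l:dual}, we obtain $\int|x|^{-2}u(x,0)g_2\psi_k\,dx=0$. Hence $u(\cdot,0)=0$ in $B_{\rho'}$.

Away from the origin the whole potential is locally bounded. On any ball with closure in $B_R\setminus\{0\}$, Theorem \ref{asym} with $a\equiv0$ shows that a trace vanishing near the center vanishes identically. A chain of balls completes the proof.
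\end{proof}

\section{Solutions vanishing to infinite order}\label{s:7}

As in the counterexamples of Miller \cite{Mi} and Meshkov \cite{Me}, we lead a solution through modes with increasing rates of decay. Here the passage from one mode to the next is made by a damping term supported away from the nodal set.

A \emph{family of modes of size $M$} is a set $\Sigma$ of pairs $(z,\phi)\in\C\times\HH$ with $\|\phi\|=1$, each of which satisfies
$$
L\phi=z\phi+V\phi,\qquad|V|\le M|y|^{-2},\qquad\Re V\le C_\Sigma,\qquad|z|\le C_\Sigma,
$$
for some $V=V(y)$. We give $\Sigma$ the topology of $\C\times\LL$. A \emph{ladder of size $M$} is a sequence of connected families $\Sigma_n$ of size $M$ with $\Sigma_n\cap\Sigma_{n+1}\ne\emptyset$ and $\inf_{\Sigma_n}\Re z\to+\infty$.

\begin{Lemma}\label{l:ladder}
A ladder of size $M$ exists for every $M>M_*(a)$. If $a\equiv0$ and $M>N+1$, there is one for which all $z,\phi,V$ are real.
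\end{Lemma}
\begin{proof}
Let $z(\theta)$ be given by Proposition \ref{p:res}(b), and let $b_\e=(|y|+\e)^{-1}$. As $\e\downarrow0$, the norm of $b_\e(L-z)^{-1}b_\e$ increases to $\|K(z)\|$. By compactness of bounded $\theta$-intervals, there is a continuous $\e(\theta)>0$ such that
$$
T_\theta=b_{\e(\theta)}(L-z(\theta))^{-1}b_{\e(\theta)}\quad\text{satisfies}\quad\kappa(\theta):=\|T_\theta\|>1/M .
$$
The operators $T_\theta$ are compact and depend continuously on $\theta$ in norm.

We use the antilinear eigenvalue problem for complex symmetric operators (see \cite{GP}). The map $g\mapsto\overline{T_\theta g}$ is compact and symmetric for the real scalar product $\Re\langle\cdot,\cdot\rangle$, and it anticommutes with multiplication by $i$. So $\kappa(\theta)$ is one of its eigenvalues. If $T_\theta g=\kappa\overline g$, then $\phi=(L-z)^{-1}b_\e g$ solves
$$
(L-z)\phi=\kappa^{-1}b_\e^2\,\overline\phi .
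$$
Thus $\phi$ and its complex multiples satisfy $L\phi=z\phi+V\phi$ with $|V|\le Mb_\e^2$.

Let $\Gamma_n$ be the set of all $(\theta,e^{i\vartheta}g)$ with $\theta\in[n,n+1]$, $\vartheta\in\R$, $\|g\|=1$, and $T_\theta g=\kappa(\theta)\overline g$. It is compact, and its fibers over $[n,n+1]$ are nonempty and connected. Hence it is connected. The images of the $\Gamma_n$ under the continuous map $(\theta,g)\mapsto(z(\theta),\phi/\|\phi\|)$ form a ladder.

Now let $a\equiv0$ and $M>N+1$. We use $V=-c|y|^{-2}$ with $0\le c\le M$. By \eqref{spec}, $L-V$ has continuous branches of real eigenfunctions, indexed by $(m,l)\in\N^2$, with eigenvalues
$$
\tfrac12\big(2m+l+\sigma_l(c)\big),\qquad\sigma_l(c)=\sqrt{(l+d)^2+c}-l-d .
$$
The inequality $M>2d+3$ gives $\sigma_0(M)>\sigma_1(M)>1$, whereas $\sigma_l(M)\to0$ as $l\to\infty$. Write a large $n$ as $2m+l$ with $l\in\{0,1\}$. The branches $(m,l)$ and $(0,n+1)$ start from the eigenvalues $\frac n2$ and $\frac{n+1}2$, and have the same eigenvalue at some $c_n\in(0,M)$. Let $\Sigma_n$ consist of these two branches for $c\le c_n$, together with the unit spheres of the real eigenspaces at their starting points and at the crossing. These eigenspaces have dimension at least $2$, so $\Sigma_n$ is connected, and the $\Sigma_n$ form a ladder.
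\end{proof}

\begin{Lemma}\label{l:feed}
Let $\Sigma$ be a family of modes of size $M$ and let $\eta>0$. For every point of $\Sigma$ there are a neighborhood $O\subset\Sigma$ and $\delta>0$ with the following property. If $(z,\phi)\in O$ and $\|v_0-\phi\|<\delta$, there is a solution $v=e^{-zs}(\phi+w)$ to
$$
v_s+Lv=\widetilde Vv\quad\text{for }s>0,\qquad v(0)=v_0,\qquad|\widetilde V|\le(M+\eta)|y|^{-2},
$$
with $\sup_s\|w\|+\|w\|_{L^2(0,\infty;\HH)}\le1$ and $\|w(s)\|\to0$ as $s\to\infty$.
\end{Lemma}
\begin{proof}
There are $c_0,C_0>0$ such that, throughout $\Sigma$,
$$
\Re\langle(L-z-V)w,w\rangle\ge2c_0\|w\|_\HH^2-C_0\|w\|^2 .
$$
Let $(z_0,\phi_0)$ be the given point. The function $g=e^{-|y|^2/8}\phi_0$ satisfies $|\Delta g|\le C|g|$ locally in $\R^N\setminus\{0\}$. By elliptic unique continuation from sets of positive measure \cite{dFG}, its zero set is null. So the compact sets
$$
E_j=\{y:\ 1/j\le|y|\le j,\ |\phi_0(y)|\ge2/j\}
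$$
exhaust $\R^N$ up to a null set. Since $\HH$ is compactly embedded in $\LL$ \cite[Lemma 3.1]{FP}, we can fix $j$ such that $C_0\|1_{\R^N\setminus E_j}w\|^2\le c_0\|w\|^2_\HH$ for all $w\in\HH$. Then
\begin{equation}\label{coer}
\Re\langle(L-z-V+C_01_{E_j})w,w\rangle\ge c_0\|w\|_\HH^2 .
\end{equation}
By interior elliptic estimates, the functions $\phi$ in $\Sigma$ are equicontinuous on compact subsets of $\R^N\setminus\{0\}$. Hence $|\phi|\ge1/j$ on $E_j$ for all $(z,\phi)$ in some neighborhood $O$.

Let $D=C_01_{E_j\times[1,\infty)}$, and solve
$$
w_s+(L-z-V+D)w=0,\qquad w(0)=v_0-\phi .
$$
By \eqref{coer} and interior parabolic estimates, $\|w(s)\|\to0$ and
$$
\sup_s\|w\|+\|w\|_{L^2(0,\infty;\HH)}+\sup_{E_j\times[1,\infty)}|w|\le C\delta,
$$
uniformly in $O$. The function $v=e^{-zs}(\phi+w)$ solves the required equation with $\widetilde V=V-Dw/(\phi+w)$. For small $\delta$ the last term is at most $\eta/j^2$ in modulus, and it is supported in $|y|\le j$.
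\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thr}]
Let $M>M_*(a)$. By Lemma \ref{l:ladder} there is a ladder of some size $M'<M$. We apply Lemma \ref{l:feed} with $\eta=M-M'$, shrinking each $O$ so that its diameter is less than the corresponding $\delta$. Two points of a connected family are joined by a finite chain of such neighborhoods. We thus obtain modes $(z_i,\phi_i)$ and numbers $\delta_i>0$, $i\ge1$, to which Lemma \ref{l:feed} applies, with
$$
\|\phi_i-\phi_{i+1}\|<\delta_{i+1},\qquad\Re z_i\to+\infty .
$$

Start at $s_1=0$ with $A_1=1$ and with $v(0)\in C_c^\infty(\R^N)\setminus\{0\}$ such that $\|v(0)-\phi_1\|<\delta_1$. Given that $\|v(s_i)/A_i-\phi_i\|<\delta_i$, continue $v$ by Lemma \ref{l:feed} as
$$
v(s)=A_ie^{-z_i(s-s_i)}\big(\phi_i+w_i(s-s_i)\big),\qquad s_i\le s\le s_{i+1}.
$$
Choose $s_{i+1}\ge s_i+1+\|\phi_{i+1}\|_\HH$ so large that $\|\phi_i+w_i(s_{i+1}-s_i)-\phi_{i+1}\|<\delta_{i+1}$, and put $A_{i+1}=A_ie^{-z_i(s_{i+1}-s_i)}$.

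The resulting function solves $v_s+Lv=Vv$ for $s>0$, with $|V|\le M|y|^{-2}$. The scalar factor decays faster than every exponential, while $\|\phi_i\|_\HH\le s_i$ for $i\ge2$. Hence
\begin{equation}\label{decay}
e^{ks}v\in L^\infty(0,\infty;\LL)\cap L^2(0,\infty;\HH)\quad\text{for all }k .
\end{equation}
So $u(x,t)=v(x/\sqrt t,-\log t)$ is a global solution on $\R^N\times(0,1)$ which violates (ii).

We show that it also violates (iii). By Kato's inequality, $|v|$ is a weak subsolution for $\partial_s+L^0-C_2|y|^{-2}$ away from the origin, where $C_2=M+\|a\|_\infty$. Fix $k\ge1$, and let $b=e^{-ks}(|y|^2-A)^k$ with $A=2N+8k+C_2$. For $|y|^2\ge2A$,
$$
(\partial_s+L^0-C_2|y|^{-2})b\ge e^{-ks}(|y|^2-A)^{k-1}(kA-2Nk-8k^2-C_2)\ge0 .
$$
By \eqref{decay}, the boundedness of $v(0)$, and local parabolic estimates, $|v|\le Ce^{-ks}$ for $1\le|y|^2\le3A$ and $s\ge0$. Since $v(0)$ has compact support, for large $C$ the function $(|v|-Cb)_+$, considered in $|y|^2\ge2A$, vanishes at $s=0$ and near the lateral boundary. Testing with it in $\HH$ and using Gronwall's lemma, we see that it vanishes identically. Therefore
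\begin{equation}\label{out}
|u(x,t)|\le C_k|x|^{2k}\quad\text{for }|x|\ge\sqrt t\text{ and all }k\ge1 .
\end{equation}

By \eqref{decay}, \eqref{out}, and \eqref{lor}, $u/|x|\in L^2(B_R\times(0,1))$ for every $R$. Caccioppoli's inequality then shows that $u$ is a local solution in each of these cylinders. By \eqref{out}, its trace vanishes to infinite order at the origin. If the trace vanished in all of $\R^N$, then (BU) would give $u\equiv0$. Hence (iii) fails for some $R$.

Finally, if $a\equiv0$ and $M>N+1$, we use a real ladder of size $M'\in(N+1,M)$ and a real $v(0)$. Then $u$ and $h$ are real.
\end{proof}

\end{document}
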